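# Storage capacity of a quantum perceptron to all orders in the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum perceptron fires when the rescaled squared overlap of an input state and a weight state exceeds a threshold $\kappa$. Replica calculations of its storage capacity disagree as $\kappa\to0$: one gives the value $4$, another a divergence as $\kappa^{-3/2}$. We solve this small-threshold problem rigorously for spherical weights. For Gaussian inputs we compute the mean number of components of the solution space at every system size. This extends Cover's counting formula to nonzero margin and gives an explicit upper bound $\alpha_\star(\kappa)\sim\sqrt{\pi/(8\kappa)}\,\log(1/\kappa)$. We then prove that the capacity falls short of $\alpha_\star$ by $\exp[-(\pi/16+o(1))\log^2(1/\kappa)]$, so the bound is exact to all orders in $\kappa$. For Ising inputs the same result holds if the weights are spread over many basis states. Without that restriction, the capacity is infinite for $\kappa\le1$ and at most $6$ for $\kappa>1$.

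## I. Introduction

*Capacity of learning machines.* The number of random patterns that a network can store per weight measures its power independently of any training algorithm. For the classical perceptron, Cover obtained the value $2$ by counting separable labelings [1]. Gardner recovered it from the volume of admissible weights and extended it to positive margins [2]. The classical problem is convex. The quantum perceptron of Tacchino et al. [3] responds to a squared overlap, and its solution space breaks into many components.

*Gardner's program for the quantum perceptron.* The closest earlier results are the following.

- Gratsea, Kasper and Lewenstein [4] posed the capacity problem for this architecture. For spherical weights and Ising inputs, their preprint finds a maximal capacity $4$ as $\kappa\to0$. For Gaussian inputs it finds a transition at load $1/8$.
- Pastore [5] identified uncontrolled approximations in that calculation. He gave the replica-symmetric value $1/\mathbb E(\sqrt\kappa-|g|)_+^2\sim3\sqrt{\pi/2}\,\kappa^{-3/2}$, with $g$ standard normal, and noted that replica symmetry breaking makes it only an approximation.
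- The same constraints arise in classification with a margin, where they were studied by annealed and replica calculations [6,7]. Rotondo, Pastore and Gherardi [6] related the transition to the number of labelings realizable with a margin. They remarked that no combinatorial method for computing this number was known to them.
- A variational formula for the free energy of the spherical perceptron, with any bounded continuous potential at positive temperature, was proved recently [8]. For another nonconvex model, the negative perceptron, the capacity is known to leading order at large negative margin [9].
- With Ising weights the model is the $u$-function perceptron of Ref. [10]. We do not treat that case.

*Contribution.* We compute the mean number of labelings asked for in Ref. [6]. From it we determine the capacity, which diverges as $\kappa\to0$, up to an additive error smaller than every power of $\kappa$. We also find the sharp exponent of that error. No replica assumption is used.

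*Plan of the paper.* Section II defines the model and states the results, and Sec. III discusses them. The proofs are in Sec. IV, with auxiliary tools in two appendices.

## II. The quantum perceptron and its capacity

### A. Classical perceptron model

Let $X$ be the $p\times m$ matrix whose rows $x_\mu$ are the inputs. Its entries are independent, and either standard normal (Gaussian inputs) or uniform on $\{\pm1\}$ (Ising inputs). For a labeling $s\in\{\pm1\}^p$ and $h>0$, put

$$M(s)=\max_{|w|\le1}\min_\mu s_\mu\,x_\mu\!\cdot w,\qquad N(h)=\#\{s:M(s)\ge h\}.\tag{1}$$

Thus $N(h)$ counts the labelings that a classical perceptron realizes with margin $h$. For Gaussian inputs, Cover's formula reads $N(0^+)=2\sum_{j<m}\binom{p-1}{j}$.

### B. Quantum perceptron model

In Refs. [3,4], the input and the weights are amplitudes of states in an $m$-dimensional Hilbert space. We rescale the real spherical weights of Ref. [4] to $|w|=1$. The output is then

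$$\sigma^\mu=\theta\big(|x_\mu\cdot w|^2-\kappa\big).\tag{2}$$

As in Ref. [4], the patterns are stored if $|x_\mu\cdot w|\ge K:=\sqrt\kappa$ for all $\mu$. The solutions with a given sign vector $s=\operatorname{sign}(Xw)$ form a spherically convex set, which we call a *cell*. There are $N(K)$ cells.

### C. Storage capacity

Solutions exist exactly when

$$M_*:=\max_sM(s)\ge K,\tag{3}$$

and their relative volume is positive when $M_*>K$. Let $p=\lfloor\alpha m\rfloor$ and $m\to\infty$. Define $\underline\alpha_c(\kappa)$ as the supremum of the loads $\alpha$ for which the probability of (3) tends to one. Define $\overline\alpha_c(\kappa)$ as the infimum of those for which it tends to zero. A statement about $\alpha_c$ is meant to hold for both.

### D. Calculation of the capacity

#### 1. Number of cells

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and set

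$$A(t,h)=2\Phi(-h)+2t\,e^{-(1-t^2)h^2/2}\,\Phi(th).\tag{4}$$

We write $[t^j]$ for the coefficient of $t^j$ in a power series.

**Theorem 1.** *For Gaussian inputs, all $p,m\ge1$ and all $h>0$,*

$$\mathbb E N(h)=2\,[t^{m-1}]\,\frac{A(t,h)^p}{1-t^2}.\tag{5}$$

*Consequently, for every $\kappa>0$,*

$$\alpha_c(\kappa)\le\alpha_\star(\kappa):=\inf_{\substack{0<t<1\\ A(t,\sqrt\kappa)<1}}\frac{\log t}{\log A(t,\sqrt\kappa)}.\tag{6}$$

Since $A(t,0)=1+t$, Eq. (5) reduces to Cover's formula as $h\to0$.

#### 2. Gaussian distributed inputs

The main result says how close (6) is to an equality.

**Theorem 2.** *For Gaussian inputs, as $\kappa\to0$,*

$$\alpha_c(\kappa)=\alpha_\star(\kappa)-\exp\Big[-\Big(\frac{\pi}{16}+o(1)\Big)\log^2\frac1\kappa\Big].\tag{7}$$

*In particular $\alpha_c=\alpha_0+O(\sqrt\kappa)$, where $\alpha_0>1$ solves*

$$\alpha\log\alpha-(\alpha-1)\log(\alpha-1)+(\alpha-1)\log\operatorname{erfc}\sqrt{\kappa/2}=0.\tag{8}$$

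*With $L=\frac12\log(1/\kappa)$, the first terms are*

$$\alpha_c=\sqrt{\frac{\pi}{2\kappa}}\,\Big[L+\log L+1+\tfrac12\log\tfrac\pi2+o(1)\Big].\tag{9}$$

#### 3. Ising inputs

For Ising inputs it matters whether the weight state may concentrate on a few basis states. Impose $\|w\|_\infty\le\eta$, and let $\alpha_c^{\rm ext}$ be the limit of the resulting lower or upper capacity as $\eta\downarrow0$.

**Theorem 3.** *For Ising inputs:*

*(a) $\alpha_c(\kappa)=\infty$ for $\kappa\le1$. For $\kappa<1$ the relative volume is positive at every load.*

*(b) $\alpha_c(\kappa)\le6$ for $\kappa>1$.*

*(c) The bound (6) and Eqs. (7)–(9) hold for $\alpha_c^{\rm ext}$.*

## III. Discussion

The capacity has no finite maximum for either input distribution. For Gaussian inputs it grows as $\kappa^{-1/2}\log(1/\kappa)$, so the replica-symmetric value is too large by a factor of order $1/[\kappa\log(1/\kappa)]$. The equivalence of Ising and Gaussian inputs assumed in Ref. [5] holds for extended weights, in the sense of Theorem 3(c), but fails on the whole sphere.

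The proof also explains the correction in (7). Call a pattern a *contact* of a cell if it is tight at the cell's maximal-margin point, and call its Lagrange multiplier a force. In suitable units the forces are nearly half-normal. Reversing the sign of a contact produces a better cell once its force exceeds $\Lambda\simeq\sqrt{\pi/2}\,L$. A fraction of roughly $e^{-\Lambda^2/2}$ of the contacts do so, and this is the correction.

Several ingredients have precedents. Lemma 1 is a Kac–Rice-type change of variables. Related exact computations are the absorption probabilities of Gaussian polytopes [11] and Taylor's formula for expected Euler characteristics [12]; here the Euler characteristic is the number of cells. Inscribed spheres in perceptron problems were counted by physics methods in Ref. [13]. Comparing a planted cluster with the first moment is a standard strategy for random constraint satisfaction [14]. Amplifying a subexponential probability by concentration goes back to Frieze [15]. Gordon's inequality [16] was applied to perceptrons by Stojnic [17], and in a planted model by Huang [18].

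For $\kappa$ of order one we obtain only the upper bound (6) for Gaussian inputs. Complex amplitudes and the version with random target outputs [5] are not covered. Since all target outputs here equal one, the divergence in (9) should not be read as a quantum advantage.

## IV. Methods

Inputs are Gaussian until Sec. IV H. The limit $m\to\infty$ is always taken first. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $e^{-cm}$ for large $m$, where $c>0$ may depend on all fixed parameters.

Put $c_0=\sqrt{2/\pi}$ and $\psi(x)=\mathbb Ee^{x|g|}$. For $0<t\le1$ define

$$a_t(x)=\Phi(-x)+te^{-x^2/2}\!\int_0^\infty\! e^{tx\ell}\varphi(\ell)\,d\ell=\mathbb E\,e^{-(t^{-2}-1)(x-g)_+^2/2}.\tag{10}$$

The second form follows by substituting $g=x-t\ell$. We have $A(t,h)=2a_t(h)=2\Phi(-h)+te^{-h^2/2}\psi(th)$. Hence $A$ is nonincreasing in $h$ and has positive Taylor coefficients in $t$.

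### A. Averaging over the inputs

Let $W$ be a standard Gaussian $p\times n$ matrix and $b\in\mathbb R^p$. Consider the event that the polyhedron $\{v:Wv\ge b\}$ is nonempty and does not contain $0$. On it, write the point of least norm as $w_0/u$, with $|w_0|=1$ and $u>0$. Let $I$ be the set of tight constraints, and $\hat\lambda$ the unit vector along the Lagrange multipliers. Put $k=|I|$ and $d=n-k$.

**Lemma 1.** *Almost surely on this event, $1\le k\le n$. For each such $I$, the law of $(u,\hat\lambda)$ restricted to the tight set being $I$ is the image under $\hat\lambda=\ell/|\ell|$ of*

$$\frac{2u^d(b_I\cdot\ell)_+^{d+1}}{d!}\prod_{\mu\in I}e^{-u^2b_\mu^2/2}\varphi(\ell_\mu)\prod_{\mu\notin I}\Phi(-ub_\mu)\;du\,d\ell,\qquad \ell\in(0,\infty)^I.\tag{11}$$

*Given $(I,u,\hat\lambda)$, a rotation taking $w_0$ to $e_1$ brings $W$ to the form $(y,PW')$, where $P$ projects onto $\hat\lambda^\perp$ and:*

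- *$y_I=ub_I$, and the other $y_\mu$ are independent standard normals conditioned on $y_\mu>ub_\mu$;*
- *$W'$ is an independent $p\times(n-1)$ matrix whose density with respect to the standard Gaussian law has $L^2$ norm at most $n$.*

*Moreover, for every $t\in(0,1]$ the density of $u$ is at most*

$$2n\,u^{-1}\,t^{-n-1}\prod_\mu a_t(ub_\mu).\tag{12}$$

*Proof.* By the optimality conditions and Carathéodory's theorem, the point of least norm is a positive combination of a set $I$ of linearly independent tight rows. It therefore equals $v_I=W_I^T(W_IW_I^T)^{-1}b_I$, with $b_I\neq0$. Conversely, $v_I$ is the point of least norm if its coefficients are positive and it satisfies the other constraints. Those constraints involve rows independent of $W_I$. So almost surely none of them is tight, and they give the factors $\Phi(-ub_\mu)$ and the stated law of the rows outside $I$.

Every full-rank $W_I$ can be written uniquely as $W_I=ub_Iw_0^T+H$, with $Hw_0=0$, $\hat\lambda^TH=0$ and $\beta:=b_I\cdot\hat\lambda>0$. We regard $H:w_0^\perp\to\hat\lambda^\perp$ as a $(k-1)\times(n-1)$ matrix. Differentiating $W_Iw_0=ub_I$ and $W_I^T\hat\lambda=u\beta w_0$ gives

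$$dW_I\,w_0=b_I\,du-H\,dw_0,\qquad (dW_I^T\hat\lambda)\big|_{w_0^\perp}=u\beta\,dw_0-H^Td\hat\lambda .$$

The $\hat\lambda$-component of the first expression is $\beta\,du$. The remaining block of $dW_I$ is $dH$ plus terms in the other differentials. The Jacobian is therefore

$$\beta\,\Big|\det\begin{pmatrix}u\beta\,\mathbb 1_{n-1}&-H^T\\-H&0\end{pmatrix}\Big|=u^d\beta^{d+1}\det(HH^T).$$

The Gaussian weight is proportional to $e^{-u^2|b_I|^2/2}e^{-\operatorname{tr}HH^T/2}$, so the joint law factorizes. For a standard normal vector $\ell$, the duplication formula gives the normalization

$$\int_0^\infty u^de^{-u^2|b_I|^2/2}du\;\,\mathbb E(b_I\cdot\ell)_+^{d+1}=\frac{2^{d-1}}{\sqrt\pi}\Gamma\Big(\frac{d+1}2\Big)\Gamma\Big(\frac d2+1\Big)=\frac{d!}2 .$$

Imposing $\hat\lambda>0$ proves (11).

The law of $H$ is Gaussian, reweighted by $\mathcal D=\det(HH^T)$. By App. A(iii), $\mathbb E\mathcal D^2/(\mathbb E\mathcal D)^2=\prod_{j=d+1}^{n-1}(1+2/j)\le n^2$.

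Finally, for $x\ge0$,

$$x^{d+1}/d!\le n\,t^{-d-1}e^{tx}=n\,t^{-n-1}\,t^ke^{tx}.\tag{13}$$

Insert this in (11) with $x=u\,b_I\cdot\ell$, integrate over $\ell$ and sum over $I$. This gives (12). ∎

### B. Calculation of the number of cells

Apply Lemma 1 with $W=\operatorname{diag}(s)X$ and $b=(1,\dots,1)$, so that $u=M(s)$. Sum (11) over $s$ and $I$, and let $S_k=|g_1|+\dots+|g_k|$. The mean number of labelings with margin in $dh$ is $\mathcal N(h)\,dh$, where

$$\begin{aligned}\mathcal N(h)&=2\sum_{k=1}^{\min(p,m)}\binom pk[2\Phi(-h)]^{p-k}e^{-kh^2/2}\,\frac{h^{m-k}\,\mathbb ES_k^{m-k+1}}{(m-k)!}\\&=2p\,e^{-h^2/2}\,[t^{m-1}]\,\psi'(th)A(t,h)^{p-1}.\end{aligned}\tag{14}$$

The second line uses $h^d\,\mathbb ES_k^{d+1}/d!=[t^d]\,k\psi'(th)\psi(th)^{k-1}$. From $\psi'(x)=x\psi(x)+c_0$ we obtain

$$\partial_hA=-(1-t^2)e^{-h^2/2}\psi'(th).$$

Thus $\mathcal N(h)=-\partial_h\,2[t^{m-1}]A^p/(1-t^2)$. Every Taylor coefficient of $A$ vanishes as $h\to\infty$, so integration gives (5).

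Positivity of the coefficients gives $\mathbb EN(K)\le2t^{1-m}A(t,K)^p/(1-t^2)$ for $0<t<1$. If $\alpha>\alpha_\star$, this tends to zero for some $t$. Theorem 1 follows by Markov's inequality. ∎

### C. Saddle-point equation and planted ensemble

Define the effective potential

$$\Sigma(\alpha,h)=\min_{0<t\le1}\,[\alpha\log A(t,h)-\log t].\tag{15}$$

It is continuous and nonincreasing in $h$, and $\Sigma(\alpha,K)<0$ exactly when $\alpha>\alpha_\star$.

Fix $\varepsilon\in(0,1/10)$. Through Sec. IV G we work in the regime

$$h\to0,\qquad c_0\alpha h/L\to1,\qquad L=\log(1/h).\tag{16}$$

That is, each statement is asserted when $h$ and $|c_0\alpha h/L-1|$ are below a constant depending on $\varepsilon$. The symbol $o(1)$ refers to (16).

The function minimized in (15) is convex in $\log t$, and $t\,\partial_t\log A=(1+O(h))\,t/(1+t)$. From now on $t$ denotes the minimizer, which solves $\alpha t\,\partial_t\log A=1$, and $A=A(t,h)$. Then

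$$\begin{gathered}\alpha t\to1,\qquad \Lambda:=h/t=(1+o(1))L/c_0,\\ \log A=-c_0h+t+O(h^2),\qquad \Sigma=\log\alpha+1-c_0\alpha h+o(1).\end{gathered}\tag{17}$$

So $\Sigma(\cdot,K)$ changes sign between $c_0\alpha K=L-\sqrt L$ and $c_0\alpha K=L+\sqrt L$. Hence $(\alpha_\star,K)$ lies in the regime (16), and solving $\Sigma=0$ gives (9) for $\alpha_\star$. Since $\partial_\alpha\Sigma=\log A$, we also have, uniformly for $|x|\le1$,

$$\Sigma(\alpha_\star-x,K)=(1+o(1))\,c_0Kx.\tag{18}$$

Replacing $A(t,K)$ by $2\Phi(-K)+t$ in (15) changes $\Sigma$ by $O(K^2)$, because both minimizers are $O(1/\alpha)$. The new minimum is the left side of (8). Therefore $\alpha_\star=\alpha_0+O(K)$, and it remains to prove (7).

Let $\Pi$ be the following law of a pair $(y,\lambda)\in\mathbb R^2$, invariant under a change of both signs:

- *free pattern:* $\lambda=0$, and $y$ has density $\varphi(y)/A$ on $|y|>h$;
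- *contact:* $(y,\lambda)=\pm(h,\ell)$, each sign having density $te^{-h^2/2+th\ell}\varphi(\ell)/A$ on $\ell>0$.

Under $\Pi$ we have $\alpha\mathbb E|\lambda|\to c_0$, and the saddle-point equation reads

$$\alpha\,\Pi(\lambda\ne0)+th\,\alpha\,\mathbb E|\lambda|=1.\tag{19}$$

In the *planted ensemble* $\mathbb P_h$, the pairs $(y_\mu,\lambda_\mu)$ are independent with law $\Pi$, and $W$ is an independent standard Gaussian $p\times(m-1)$ matrix. With $P$ the projection onto $\lambda^\perp$, set

$$X=(y,PW),\qquad \tilde X=(y,W).$$

Let $E_h$ be a measurable family of sets of matrices, invariant under rotations of $\mathbb R^m$. Sum (11) over $s$ and $I$, put $\lambda_\mu=s_\mu\ell_\mu$, and apply (13). The resulting product weight is $A^p\,\Pi^{\otimes p}$. The Cauchy–Schwarz inequality removes the determinant and gives

$$\mathbb E\,\#\{s:M(s)\in dh,\ X\in E_h\}\le\frac{2m^2}{th}\,t^{-m}A^p\;\mathbb P_h(E_h)^{1/2}\,dh.\tag{20}$$

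Here $t^{-m}A^p$ equals $e^{m\Sigma}$ up to a bounded factor.

For the opposite direction, $A(tz,h)/A$ is the generating function in $z$ of an aperiodic integer variable with mean $1/\alpha$. The local limit theorem, applied to a sum of $p-1$ copies in (14), gives for large $m$

$$\mathcal N(h)\ge c(\alpha,h)\,e^{m\Sigma},\qquad c(\alpha,h)>0.\tag{21}$$

### D. Calculation of the two-cell potential

We write unit weights as $w=(\rho,\delta v)$, with $\rho^2+\delta^2=1$, $\delta\geq0$ and $|v|=1$. By the symmetry $w\to-w$ we take $\rho\ge0$. Let

$$f_h(z)=\sum_\pm e^{-(t^{-2}-1)(h\pm z)_+^2/2},$$

so that $\mathbb Ef_h(g)=A$.

**Lemma 2.** *There is an absolute constant $C_0\ge1$ such that, for all $\delta\ge\delta_*:=C_0h$,*

$$\alpha\log\mathbb Ef_h(\rho y+\delta g)-\log t+\tfrac12\log(\delta^2+t^2\rho^2)\le\Sigma.\tag{22}$$

*Here $y$ is drawn from $\Pi$, independently of $g$.*

*Proof.* Put $F(y)=\mathbb E_gf_h(\rho y+\delta g)-A$. Since $f_h$ is even,

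$$F(y)=\int(f_h(z)-1)\,[q(y,z)-\varphi(z)]\,dz,\qquad q(y,z)=\frac1{2\delta}\sum_\pm\varphi\Big(\frac{z\pm\rho y}\delta\Big).$$

We have $\int|f_h-1|\le Ch$, because $t\le h$. For $|y|\le1$ we also have $|q-\varphi|\le C\rho^2/\delta$. This is immediate for $\rho^2\ge1/2$. For $\rho^2\le1/2$ it holds because $q$ is even in $\rho$ and has a uniformly bounded second derivative in $\rho$. Thus $|F(y)|\le Ch\rho^2/\delta$ for $|y|\le1$.

Let $\nu$ be the law of $y$ and $\gamma$ the standard normal law. Then $\int F\,d\gamma=0$. The signed measure $A\nu-\gamma$ is supported on $[-h,h]$ and has total variation at most $Ch$. Hence $\int F\,d\nu\le Ch^2\rho^2/\delta$. Using $\alpha h\le2L$, we get

$$\alpha\log\big[\mathbb Ef_h(\rho y+\delta g)/A\big]\le C_1Lh\rho^2/\delta$$

with an absolute constant $C_1\ge1$.

It suffices to bound the right side by $G:=-\frac12\log(\delta^2+t^2\rho^2)$. For $\delta\ge\sqrt h$, use $G\ge(1-t^2)\rho^2/2$ and $L\sqrt h\to0$. For $C_0h\le\delta\le\sqrt h$, use $G\ge-\frac12\log(2h)\ge L/3$ and choose $C_0=3C_1$. ∎

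### E. The gap around the planted cell

Define $\delta_1$ by $\delta_1^2=\exp[-(1-5\varepsilon)\Lambda^2/2]$.

**Lemma 3.** *Under $\mathbb P_h$ the following hold w.o.p.*

*(i) No unit $w$ with $\delta\in[\delta_1,\delta_*]$ has $\min_\mu|(Xw)_\mu|\ge h$.*

*(ii) For fixed $h'<h$ close enough to $h$, no unit $w$ with $\delta=\delta_*$ has $\min_\mu|(\tilde Xw)_\mu|\ge h'$.*

*Proof. Reduction to one pattern.* Condition on $(y,\lambda)$. Let $Z$ be the closed set of $z\in\lambda^\perp$ such that $\min_\mu|\rho y_\mu+\delta z_\mu|\ge h$ for some $\delta\in[\delta_1,\delta_*]$. Statement (i) says that $PWv\notin Z$ for all unit $v$. By Gordon's inequality, App. A(i), it is enough to show that $\operatorname{dist}(Pg,Z)^2\ge(1+c)m$ w.o.p. for some $c>0$, where $g\in\mathbb R^p$ is standard normal.

For $z\perp\lambda$ and any $\tau\ge0$,

$$|Pg-z|^2=\Big|g-\frac\tau\delta\lambda-z\Big|^2+\frac{2\tau}\delta\,\lambda\cdot g-\frac{\tau^2}{\delta^2}|\lambda|^2-\frac{(\lambda\cdot g)^2}{|\lambda|^2}.$$

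The last term is a $\chi_1^2$ variable and is negligible. Minimize the first term coordinate by coordinate, keeping only the constraints $|\rho y_\mu+\delta z_\mu|\ge h$. The first three terms then form a sum of $p$ independent subexponential variables. Divided by $m$, its mean tends to

$$\Psi(\delta,\tau)=\frac\alpha{\delta^2}\,\mathbb E\big[(h-|\rho y+\delta g-\tau\lambda|)_+^2-\tau^2\lambda^2\big].\tag{23}$$

For fixed $\tau$, the summands are Lipschitz in $\delta\in[\delta_1,\delta_*]$ with subexponential constants. Bernstein's inequality on a finite grid therefore gives concentration uniformly in $\delta$, w.o.p. It remains to cover $[\delta_1,\delta_*]$ by two closed intervals, on each of which $\Psi>1$ for a fixed $\tau$.

*Distances $Bt\le\delta\le\delta_*$.* Take $\tau=0$; the constant $B$ is chosen below.

If $\delta\le h$, restrict the expectation to $y\in(h,h+\delta/4]$ and $g\in[-1,-1/2]$. There $|\rho y+\delta g|\le h-\delta/4$, so $\Psi\ge c\alpha\delta$. Since $\alpha t\to1$, this exceeds $2$ for a large absolute constant $B$.

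If $h\le\delta\le C_0h$, restrict instead to $y\in(h,2h]$ and $|\rho y+\delta g|\le h/2$. This gives $\Psi\ge c\alpha h/C_0^3\to\infty$.

With $\tau=0$ the condition $z\perp\lambda$ is not needed. The same argument in $\mathbb R^p$ therefore proves (ii), by continuity of (23) in the margin.

*Distances $\delta_1\le\delta\le Bt$.* Take $\tau=(1+\varepsilon)t$. By symmetry we condition on $y>0$. Put $x=\rho y+\delta g-\tau\lambda$ and use

$$(h-|x|)_+^2\ge(h-x)_+^2-(h-x)^2\,\mathbb 1_{x<0}.\tag{24}$$

For a contact, $h-x=h(1-\rho)+\tau\ell-\delta g$. Since $1-\rho\ge\delta^2/2$,

$$\mathbb E_g(h-x)_+^2-\tau^2\ell^2\ge\delta^2(1+\tau h\ell)-\mathbb E_g(\delta g-\tau\ell)_+^2 .$$

By (19), the first term on the right contributes $1+\varepsilon th\,\alpha\mathbb E|\lambda|$ to $\Psi$. The density of $\ell$ is at most $c_0t/A$. So the second term costs at most $\Gamma_\delta/(1+\varepsilon)$, where $\Gamma_\delta=\alpha\delta c_0\,\mathbb Eg_+^3/(3A)$.

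For a free pattern, $h-x\ge h-y-\delta g$. Free patterns thus contribute at least

$$\frac{\alpha\delta}A\int_0^\infty2\varphi(h+\delta r)\,\mathbb E(g-r)_+^2\,dr=(1-o(1))\,\Gamma_\delta,$$

which outweighs that cost.

It remains to bound the last term of (24). Given a contact, the density of $\ell$ is at most twice that of a normal variable with mean $th$ and variance one. For a free pattern, $h-x\le h(1-\rho)-\delta g$. In both cases the Gaussian tail bound gives

$$\mathbb E\big[(h-x)^2\mathbb 1_{x<0}\big]\le\exp\Big[-\frac{(1-o(1))\,h^2}{2(\tau^2+\delta^2)}\Big].$$

Multiply this by $\alpha/\delta^2$. For $\varepsilon t\le\delta\le Bt$ the product is at most $e^{-cL^2}$. For $\delta_1\le\delta\le\varepsilon t$ we have $h^2/(\tau^2+\delta^2)\ge(1-4\varepsilon)\Lambda^2$. By the choice of $\delta_1$, the product is again at most $e^{-cL^2}$, with $c=c(\varepsilon)>0$.

Altogether, $\Psi\ge1+\varepsilon th\,\alpha\mathbb E|\lambda|-e^{-cL^2}>1$, because $th\ge h^3$. ∎

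### F. Lower bound on the capacity

Set

$$\vartheta_\pm(h)=\exp\big[-(1\mp7\varepsilon)\,\pi L^2/4\big].$$

By (17), $\Lambda^2/2=(1+o(1))\pi L^2/4$.

**Lemma 4.** *Suppose $\Sigma(\alpha,h)\ge\vartheta_+(h)$, and let $\eta>0$. Then $N(h)\le e^{m(\Sigma+\eta)}$ w.o.p. under $\mathbb P_h$.*

*Proof.* For each labeling counted by $N(h)$, take its maximal-margin unit vector as a witness. At the cost of a factor two, we count only witnesses with $\rho\ge0$. By Lemma 3(i), each has $\delta<\delta_1$ or $\delta>\delta_*$.

*Near cells.* Let $\delta<\delta_1$. The labeling can differ from $\operatorname{sign}y$ at $\mu$ only if $\delta|(PWv)_\mu|\ge h$. Since $\|W\|\le3\sqrt p$ w.o.p., there are at most $9p\delta_1^2/h^2$ such indices. With $H_2$ the binary entropy, the number of near labelings is at most

$$\exp[pH_2(9\delta_1^2/h^2)]\le e^{m\vartheta_+}\le e^{m\Sigma}.$$

*Far cells: removal of the projection.* Fix a small $\zeta\in(0,h/4)$ and put $h'=h-2\zeta$. With $\hat\lambda=\lambda/|\lambda|$, write $W=PW+\hat\lambda\xi^T$. The vector $\xi$ is standard normal and independent of $(X,\lambda)$. Moreover $\|\hat\lambda\|_\infty\le\zeta$ w.o.p.

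Each far witness satisfies $|\xi\cdot v|\le1$ with conditional probability at least $2/3$. It then realizes its labeling for $\tilde X$ with margin $h-\zeta$. So with conditional probability at least $1/3$, at least half of the far witnesses do so.

Let $\tilde N$ count the labelings realized for $\tilde X$ with margin $h-\zeta$ by a unit vector with $\rho\ge0$ and $\delta>\delta_*$. We have shown that, for every $T$,

$$\mathbb P_h(N_{\rm far}\ge2T)\le3\,\mathbb P_h(\tilde N\ge T)+e^{-cm}.\tag{25}$$

*Far cells: reduction to polyhedra.* Take a labeling $s$ counted by $\tilde N$, and round its $\rho$ down to a multiple $\rho'$ of $1/m$. Since $\|y\|_\infty\le\zeta m$ w.o.p., the polyhedron

$$\mathcal Q(s,\rho')=\{v'\in\mathbb R^{m-1}:\ s_\mu(\rho'y+Wv')_\mu\ge h'\ \text{for all }\mu\}$$

contains $\delta v$. Let $r$ be its least norm, and put $R=(\rho'^2+r^2)^{1/2}\le1$. Since $\|\tilde X\|\le5\sqrt p$ w.o.p., we have $R\ge h/10$.

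We also have $r\ge\delta_*R$. Otherwise, the segment from the point of least norm to $\delta v$ contains a point $v'$ with $|v'|=\delta_*|(\rho',v')|$ and $|(\rho',v')|\le1$. Normalizing $(\rho',v')$ then contradicts Lemma 3(ii).

Thus w.o.p. $\tilde N\le N'$, where $N'$ counts the pairs $(s,\rho')$ with $h/10\le R\le1$ and $r\ge\delta_*R$.

*Far cells: first moment.* Condition on $y$, and apply (12) with $n=m-1$, $u=1/r$ and $b_\mu=h'-s_\mu\rho'y_\mu$. Redefine $(\rho,\delta)=(\rho',r)/R$. As the free parameter in (12), take $t'$ given by

$$t'^{-2}-1=\delta^2(t^{-2}-1),\qquad\text{that is,}\qquad t/t'=(\delta^2+t^2\rho^2)^{1/2}.$$

By (10) and $R\le1$,

$$\sum_\pm a_{t'}\Big(\frac{h'\pm\rho'y_\mu}r\Big)\le\mathbb E_gf_{h'}(\rho y_\mu+\delta g),$$

where $f_{h'}$ is defined with the same $t$ as $f_h$. Now sum over $s$ and average over the independent $y_\mu$. The mean number of labelings with least norm in $dr$ is at most

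$$2m\,t^{-m}(\delta^2+t^2\rho^2)^{m/2}\,\big[\mathbb Ef_{h'}(\rho y+\delta g)\big]^p\,\frac{dr}r.$$

As $\zeta\to0$, $f_{h'}\to f_h$ uniformly. There are $m+1$ values of $\rho'$, and $r\in[\delta_*h/10,1]$. Lemma 2 therefore gives $\mathbb E N'\le e^{m(\Sigma+\eta/3)}$ for small $\zeta$ and large $m$. Markov's inequality and (25) complete the proof. ∎

**Proposition 5.** *If $\Sigma(\alpha,K)>\vartheta_+(K)$, then $\mathbb P(M_*>K)\to1$.*

*Proof.* By continuity, choose $K<h_0<h_1$ such that Lemma 4 applies throughout $[h_0,h_1]$. Fix $\eta>0$ and put $T=e^{m(\Sigma(\alpha,h_0)+\eta)}$. Call $s$ *good* if $M(s)\in[h_0,h_1]$ and $N(M(s))\le T$. There are at most $T$ good labelings, since $N$ evaluated at the smallest of their margins counts them all.

Fix $h\in[h_0,h_1]$. By (20), (21) and Lemma 4, the mean density of good labelings at $h$ exceeds $e^{m(\Sigma(\alpha,h_1)-\eta)}$ for large $m$. Fatou's lemma then gives, for large $m$,

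$$\mathbb P(M_*\ge h_0)\ge T^{-1}\,\mathbb E\,\#\{\text{good }s\}\ge e^{-m[\Sigma(\alpha,h_0)-\Sigma(\alpha,h_1)+3\eta]}.$$

Since $\eta$ and $h_1-h_0$ can be arbitrarily small, $m^{-1}\log\mathbb P(M_*\ge h_0)\to0$.

Let $\mathcal E$ be the minimum, over unit $w$, of the distance from $Xw$ to $\{z:\min_\mu|z_\mu|\ge h_0\}$. It is a 1-Lipschitz function of $X$ and vanishes when $M_*\ge h_0$. Gaussian concentration gives $\mathbb P(\mathcal E=0)\le e^{-(\mathbb E\mathcal E)^2/2}$. Hence $\mathbb E\mathcal E/\sqrt m\to0$. Lemma 7 of App. B now yields $M_*>K$ with probability tending to one. ∎

### G. Upper bound on the capacity

**Proposition 6.** *If $\Sigma(\alpha,K)<\vartheta_-(K)$, then $\mathbb P(M_*\ge K)\to0$.*

*Proof.* Let $K_1=K+K^2$. Since $\partial_h\log A=-c_0+o(1)$, we have $\Sigma(\alpha,K_1)\le\vartheta_-(K)-\alpha K^2/2<0$. So $\mathbb P(M_*\ge K_1)\to0$ by Theorem 1.

We show that, for large $m$ and uniformly in $h\in[K,K_1]$,

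$$\mathbb P_h(M_*\le h)\le e^{-4m\vartheta_-(K)}.\tag{26}$$

This suffices. Indeed, (20) with $E_h=\{M_*\le h\}$ then bounds $\mathbb P(M_*\in[K,K_1])$ by $O(m^2)e^{-m\vartheta_-(K)}$.

Work under $\mathbb P_h$. Let $S=\|\lambda\|_1$ and $J=\{\mu:|y_\mu|\le h+h^4\}$; the set $J$ contains all contacts. By (19), the mean of $(m-|J|)/m$ tends to $th\,\alpha\mathbb E|\lambda|-O(\alpha h^4)$, and $\alpha h^4=o(th)$. Hoeffding's inequality for subgaussian sums gives

$$S\ge m/2,\qquad m-|J|\ge(1-\varepsilon)\,thS,\tag{27}$$

except with probability $e^{-h^9m}$.

There is also an index $\mu_0$ with $(1+3\varepsilon)\Lambda\le|\lambda_{\mu_0}|\le2\Lambda$, except with probability

$$\exp\big[-m\,e^{-(1+o(1))(1+3\varepsilon)^2\Lambda^2/2}\big]\le e^{-5m\vartheta_-(K)}.$$

Here we used $(1+3\varepsilon)^2<1+7\varepsilon$. Condition on $(y,\lambda)$ with both properties.

Let $y'$ be $y_J$ with the sign of entry $\mu_0$ reversed. Put $\rho=1-2|\lambda_{\mu_0}|/S$ and $z=y'-\rho y_J$. Since $\lambda\cdot y=hS$, we have $z\perp\lambda$. Also $|z|\le2h+O(m^{-1/2})$.

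The matrix $(PW)_J$ is a standard Gaussian map from $\mathbb R^{m-1}$ to a space of dimension $|J|-1$. By App. A(iii), the least-norm solution of $(PW)_Jv=z$ has $|v|^2$ distributed as $|z|^2/\chi^2_{m-|J|+1}$. By (27),

$$|v|^2\le\frac{4\Lambda}{(1-2\varepsilon)S},$$

except with probability $e^{-h^9m}$. The vector $w=(\rho,v)$ then satisfies

$$|w|^2\le1-\frac{4\Lambda}S\Big[1+3\varepsilon-\frac1{1-2\varepsilon}\Big]+\frac{16\Lambda^2}{S^2}<1$$

for large $m$.

On $J$ we have $Xw=y'$, so $|(Xw)_\mu|\ge h$. Outside $J$, the rows of $PW$ are standard normal and independent of $v$. Since $|v|^2\le10\Lambda/m$, they all satisfy $|(PWv)_\mu|\le h^4/2$, except with probability $e^{-h^9m}$. In that case $|(Xw)_\mu|\ge\rho(h+h^4)-h^4/2\ge h$ outside $J$ as well.

Normalizing $w$ gives $M_*>h$. Since $\vartheta_-(K)=o(h^9)$, this proves (26). ∎

*Proof of Theorem 2.* Propositions 5 and 6, together with (18), give for small $K$

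$$\frac{\vartheta_-(K)}{2c_0K}\le\alpha_\star-\overline\alpha_c\le\alpha_\star-\underline\alpha_c\le\frac{2\vartheta_+(K)}{c_0K}.$$

Here $\varepsilon$ is arbitrary and $\pi L^2/4=(\pi/16)\log^2(1/\kappa)$. This proves (7). Equations (8) and (9) follow from Sec. IV C. ∎

### H. Calculation for Ising inputs

*Proof of Theorem 3(a).* The basis state $w=e_1$ has $|x_\mu\cdot w|=1$ for every input. For $\kappa<1$, a neighborhood of it also consists of solutions.

*Proof of Theorem 3(b).* If a solution exists, some polyhedron $\{v:s_\mu x_\mu\cdot v\ge K\text{ for all }\mu\}$ has a point of least norm with $|v|\le1$. As in Lemma 1, this point is determined by $k\le m$ rows and their signs. For a fixed choice of rows and signs, it is independent of the other rows. By App. A(iv), each of those satisfies $|x_\mu\cdot v|\ge K>1$ with probability at most $1/2$. At $p=6m$, the probability of a solution is thus at most

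$$\sum_{k=1}^m\binom{6m}k2^k\,2^{-(6m-k)}\le m\Big(\frac{6^6}{16\cdot5^5}\Big)^m\to0.$$

*Proof of Theorem 3(c).* We use the interpolation method of Ref. [19]. For $h>0$ let

$$\mathcal H_h(w)=\sum_\mu\big(h^2-(x_\mu\cdot w)^2\big)_+^4,$$

and let $e_{h,\eta}$ be the minimum of $\mathcal H_h/m$ over unit vectors with $\|w\|_\infty\le\eta$. Changing one row changes $\mathcal H_h$ by at most $h^8$. So $e_{h,\eta}$ has variance $O(1/m)$ for either input law.

Take a $\zeta$-net of these vectors with at most $(3/\zeta)^m$ points, and set $\mathcal F=-\beta^{-1}\log\sum_{\rm net}e^{-\beta\mathcal H_h}$. Since $\mathbb E\|X\|\le C\sqrt m$,

$$|\mathbb E\mathcal F/m-\mathbb Ee_{h,\eta}|\le C\zeta+\beta^{-1}\log(3/\zeta).$$

The third derivative of $\mathcal F$ in the entry $X_{\mu j}$ is at most $C_\beta\langle|w_j|^3\rangle$ in modulus, where the brackets denote the Gibbs average. Changing that entry arbitrarily changes this average by a factor of at most $e^{2\beta h^8}$.

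Interpolate along $\sqrt u\,X_{\rm Ising}+\sqrt{1-u}\,X_{\rm Gauss}$ and integrate by parts. The first two moments of the entries agree, so only third derivatives remain. Since $\sum_j|w_j|^3\le\eta$, the total change of $\mathbb E\mathcal F$ is at most $C'_\beta\,p\eta$. Choose first $\zeta$, then $\beta$, then $\eta$. This shows that the Ising and Gaussian values of $\mathbb Ee_{h,\eta}$ differ by at most $\omega(\eta)$, uniformly in large $m$, where $\omega(\eta)\to0$ as $\eta\to0$.

We also need the bound

$$\sum_\mu(h-|x_\mu\cdot w|)_+^2\le h^{-2}\sqrt{p\,\mathcal H_h(w)},\tag{28}$$

which follows from the Cauchy–Schwarz inequality. In the next two paragraphs, all events hold with probability tending to one.

Suppose the Gaussian problem is solvable at some $h>K$. By rotation invariance, it has a solution with $\|w\|_\infty\le\eta'$, for any fixed $\eta'>0$. The Ising value of $e_{h,\eta'}$ is then arbitrarily small for small $\eta'$. Given $\eta>0$, Eq. (28) and Lemma 7 produce an Ising solution with margin $K$ and $\|w\|_\infty\le\eta$.

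Suppose instead that the Gaussian problem is unsolvable at some $h<K$. By (28) and Lemma 7, the Gaussian value of $e_{K,\eta}$ exceeds a positive constant independent of $\eta$. The Ising value is then positive for small $\eta$, so no solution with $\|w\|_\infty\le\eta$ exists.

The conditions $\Sigma<0$, $\Sigma>\vartheta_+$ and $\Sigma<\vartheta_-$ are open in $K$. Hence (6) and Propositions 5 and 6 transfer to $\alpha_c^{\rm ext}$. ∎

## Appendix A: Standard results used

(i) *Gordon's inequality* [16], in the form of Ref. [20]. Let $W$ be a standard Gaussian $q\times n$ matrix, and let $g\in\mathbb R^q$ and $g'\in\mathbb R^n$ be independent and standard normal. For closed $Z\subset\mathbb R^q$,

$$\mathbb P(Wv\in Z\text{ for some unit }v)\le2\,\mathbb P\big(\operatorname{dist}(g,Z)\le|g'|\big).$$

This is the comparison of $\min_{v,z}\max_{|u|=1}u\cdot(Wv-z)$ with $\min_{v,z}\max_{|u|=1}[u\cdot(g-z)+g'\cdot v]$, applied to compact subsets exhausting $Z$.

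(ii) *Norms and sparse vectors* [21]. A standard Gaussian $p\times n$ matrix with $n\le p$ has norm at most $3\sqrt p$, except with probability $e^{-p/2}$. For Gaussian or Ising $X$ at fixed $\alpha$ there are $c,C>0$ with $\mathbb E\|X\|\le C\sqrt m$ and the following property. With probability tending to one, $\|X\|\le C\sqrt m$, and $|X^T\lambda|\ge\frac12\sqrt m\,|\lambda|$ for all $\lambda$ with at most $\lceil cm\rceil$ nonzero entries.

(iii) *Wishart matrices* [22]. Let $H$ be a standard Gaussian $q\times n$ matrix with $q\le n$. Then $\det(HH^T)$ is distributed as a product of independent $\chi_j^2$ variables, $j=n-q+1,\dots,n$. For fixed $z\ne0$, the quantity $z^T(HH^T)^{-1}z$ is distributed as $|z|^2/\chi^2_{n-q+1}$.

(iv) *Tomaszewski's inequality*, proved by Keller and Klein [23]. If $x$ is uniform on $\{\pm1\}^m$ and $|v|\le1$, then $\mathbb P(|x\cdot v|\le1)\ge1/2$.

## Appendix B: From approximate to exact solutions

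The next lemma is a quotient property of the kind used in compressed sensing [21].

**Lemma 7.** *For Gaussian or Ising inputs at fixed $\alpha$, there is $C$ such that the following holds with probability tending to one. For every $r\in\mathbb R^p$ there is $\Delta\in\mathbb R^m$ with*

$$\max\big(|\Delta|,\ \|X\Delta-r\|_\infty\big)\le\epsilon:=C|r|/\sqrt m.$$

*In particular, let $|w|=1$, $\min_\mu|(Xw+r)_\mu|\ge h$ and $\epsilon<\min(h,1)$. Then $(w+\Delta)/|w+\Delta|$ has margin at least $(h-\epsilon)/(1+\epsilon)$ and lies within $2\epsilon$ of $w$.*

*Proof.* Split any $\lambda\in\mathbb R^p$ as $\lambda'+\lambda''$, where $\lambda'$ holds the $\lceil cm\rceil$ entries of largest modulus. Then $|\lambda''|\le\|\lambda\|_1/\sqrt{cm}$. By App. A(ii),

$$\tfrac12\sqrt m\,|\lambda'|\le|X^T\lambda|+\|X\|\,|\lambda''|.$$

Hence $\sqrt m\,|\lambda|\le C(|X^T\lambda|+\|\lambda\|_1)$, after enlarging $C$. The expression in parentheses is the support function of the compact convex set $\{X\Delta+z:|\Delta|\le1,\ \|z\|_\infty\le1\}$. That set therefore contains the ball of radius $\sqrt m/C$. Scaling gives the first claim, and the triangle inequality gives the second. ∎
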